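\documentclass[12pt]{amsart}
\usepackage{amssymb,amsfonts,latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\End}{\operatorname{End}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Mc}{\mathcal{M}}

\begin{document}

\title[Jordan algebras with a PI fixed subalgebra]{Jordan algebras with a group action or grading and their polynomial identities}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $J$ be a Jordan algebra over a field of characteristic different
from $2$. Let $J_0$ be either the fixed subalgebra of a finite group
$G$ whose order is invertible in the field, or the identity component
of a group grading with finite support. We prove that if $J_0$ is a
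\textit{PI}-algebra then so is $J$. This was known for gradings of
special Jordan algebras and for Jordan automorphisms of associative
rings. For group actions we also prove the sharp inequality
$\deg J\leq |G|\deg J_0$. In both settings we show that the McCrimmon
radical of $J$ contracts to that of $J_0$.
\end{abstract}

\maketitle

\section{Introduction}

Let $J$ be a Jordan algebra, not necessarily unital, over a field $F$
of characteristic different from $2$. Throughout the paper one of the
following two structures is given on $J$.

\begin{enumerate}
\item[(A)] A finite group $G$ of order $s$ acts on $J$ by
automorphisms, and $s\neq 0$ in $F$. We write $J_0=J^{G}$.

\item[(B)] $J=\bigoplus_{g\in G}J_g$ is graded by an arbitrary group
$G$, and $J_g=0$ outside a finite set $\Sigma\subseteq G$ which
contains $e$ and has $s$ elements. We write $J_0=J_e$.
\end{enumerate}

An identity is called \textit{essential} if it does not hold in all
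special Jordan algebras, and a Jordan algebra is \textit{PI} if it
satisfies a multilinear essential identity. Our purpose is to solve
the following problem.

\begin{problem}\label{problem}
Suppose $J_0$ is \textit{PI}. Must $J$ be \textit{PI}?
\end{problem}

For associative algebras the answer is positive, by Kharchenko
\cite{Kh} for actions and by Bergen and Cohen \cite{BC} for gradings
by finite groups (see also \cite{BGR}). For Lie algebras it is
positive by Linchenko \cite{Li} and by Bahturin and Zaicev
\cite{BZ1}. For Jordan algebras we know of two partial answers.
Martindale and Montgomery \cite{MM} treated case (A) when $J=R^{+}$
for an associative ring $R$, and Bahturin and Zaicev \cite{BZ2}
treated finite gradings of special Jordan algebras. Here we solve the
problem with no restriction on $J$.

\begin{theorem}\label{main}
Suppose $J_0$ satisfies a multilinear essential identity of degree
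$d$. Then $J$ satisfies a multilinear essential identity whose degree
depends only on $s$ and $d$.
\end{theorem}

For group actions the size of $J$ can be bounded exactly. Let $\deg J$
be the supremum of the degrees of the simple algebras which occur as
central closures of prime nondegenerate quotients of the
\textit{PI}-algebra $J$ (see Section \ref{prelim}). This is the Jordan
counterpart of the \textit{PI}-degree.

\begin{theorem}\label{degree}
In case {\rm(A)}, if $J_0$ is \textit{PI} then
$$
\deg J\leq |G|\deg J_0 .
$$
Equality occurs for every value of $|G|$ and of $\deg J_0$.
\end{theorem}

Theorem \ref{main} also yields Jordan versions of the nilpotence and
semiprimeness theorems of Bergman and Isaacs \cite{BI} and of Cohen
and Rowen \cite{CR}. We denote the McCrimmon radical by $\Mc$.

\begin{theorem}\label{radical}
In both cases {\rm(A)} and {\rm(B)} the following hold.
\begin{enumerate}
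\item If $J_0$ is nil of bounded index, then $J=\Mc(J)$ and $J$ is nil
of bounded index.
\item $\Mc(J_0)=J_0\cap\Mc(J)$. In particular, if $J$ is nondegenerate
then so is $J_0$.
\end{enumerate}
\end{theorem}

Results of this kind for $J=R^{+}$ appear in \cite{MM}. Semenov
\cite{Se} studied fixed subrings of general Jordan rings and showed,
in characteristic zero, that $J$ is solvable whenever $J^G$ is. For
actions in characteristic zero, part (1) is therefore not new (see
Remark \ref{solvable}).

The proof of Theorem \ref{main} has three ingredients. Zelmanov's
structure theory, combined with Amitsur's device of passing to a
direct power, reduces the problem to homomorphisms from $J$ to
associative algebras. The theorem of Bergman and Isaacs, or in case
(B) the pigeonhole principle, then gives a rule for reordering long
associative products. Finally, a count of words in the style of
Razmyslov \cite{Ra} turns this rule into an ordinary identity. The
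last two steps follow the method of \cite{BZ1}, \cite{BZ2} and
\cite{Li}. The special quotients supplied by the structure theory need
not inherit the action or the grading, so we carry out the count for
\textit{all} homomorphisms at once, whether or not they respect the
given structure. In Section \ref{prelim} we deduce Theorems
\ref{degree} and \ref{radical} from Theorem \ref{main} and make the
reduction. In Section \ref{proof} we prove the reduced statement.

\section{Preliminaries and reduction of the problem to specializations}\label{prelim}

We first fix the terminology, for which we refer to \cite{Ja} and
\cite{Mc}. The Jordan product is written $x\cdot y$, and
$U_xy=2x\cdot(x\cdot y)-x^2\cdot y$. An associative algebra $A$ gives
a Jordan algebra $A^{+}$ with $x\cdot y=\frac12(xy+yx)$. A
\textit{specialization} of $J$ is a homomorphism
$\varphi:J\to A^{+}$, and $J$ is \textit{special} if it has an
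injective specialization.

A nonassociative polynomial $f$ has an image $\bar f$ in
$F\langle X\rangle^{+}$, where $F\langle X\rangle$ is the free
associative algebra, and $f$ is essential precisely when
$\bar f\neq0$. The complete linearization of a multihomogeneous
identity is again an identity, over any field. It is essential if the
original identity is, since distinct associative words have
linearizations with no word in common. In particular, over an infinite
field the word ``multilinear'' may be dropped from the definition of a
\textit{PI}-algebra.

We shall use the left normed monomials
$$
\langle x_1,\ldots,x_k\rangle
=2^{k-1}(\cdots((x_1\cdot x_2)\cdot x_3)\cdots)\cdot x_k .
$$

\begin{remark}\label{leading}
The associative expansion of $\langle x_1,\ldots,x_k\rangle$ is the
sum of $x_1x_2\cdots x_k$ and of rearrangements of this word which do
not begin with $x_1$. Consequently every nontrivial linear combination
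of the $(n-1)!$ monomials
$\langle x_n,x_{\sigma(1)},\ldots,x_{\sigma(n-1)}\rangle$,
$\sigma\in S_{n-1}$, is essential.
\end{remark}

A Jordan algebra $J$ is \textit{nondegenerate} if $U_xJ=0$ implies
$x=0$, and \textit{prime} if $U_II'\neq0$ for all nonzero ideals
$I,I'$. The McCrimmon radical $\Mc(J)$ is the smallest ideal with
nondegenerate quotient. We need the following results of Zelmanov.

\begin{theorem}[\cite{Z1}, \cite{Z3}]\label{Zrad}
The ideal $\Mc(J)$ is locally nilpotent. It is the intersection of the
ideals $P$ for which $J/P$ is prime and nondegenerate. For every
subalgebra $B$ of $J$ one has $B\cap\Mc(J)\subseteq\Mc(B)$.
\end{theorem}

\begin{theorem}[\cite{Z2}]\label{Zprime}
Let $B\neq0$ be a prime nondegenerate Jordan algebra.
\begin{enumerate}
\item Either $B$ is special, or it is a central order in an Albert
algebra, which has dimension $27$ over its center.
\item If $B$ is \textit{PI}, then its center $Z$ is a nonzero domain
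and the central closure $K=(Z\setminus\{0\})^{-1}B$ is a central
simple unital algebra over the field of fractions of $Z$. Either $K$
is finite dimensional, or it is the Jordan algebra of a nondegenerate
symmetric bilinear form.
\end{enumerate}
\end{theorem}

The \textit{degree} of such an algebra $K$ is the degree of its
generic minimal polynomial. It equals $2$ for a simple algebra of a
bilinear form on a space of dimension at least $2$. We put $\deg J=0$
when $J=\Mc(J)$. The generic trace of $K$ is a nonzero linear form
which vanishes on all nilpotent elements.

Two elementary observations will be used without comment. First, any
direct power $J^{\Lambda}$ carries a structure of the same type as
$J$, with $(J^{\Lambda})_0=J_0^{\Lambda}$; in case (B) this uses the
finiteness of $\Sigma$. Second, if an ideal $I$ is $G$-invariant in
case (A), or graded in case (B), then $(J/I)_0$ is the image of $J_0$;
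in case (A) this follows by averaging over $G$.

Let us show how Theorems \ref{radical} and \ref{degree} follow from
Theorem \ref{main}. We begin with a lemma.

\begin{lemma}\label{nil}
If $J$ is \textit{PI} and $J_0$ is nil, then $J=\Mc(J)$.
\end{lemma}

\begin{proof}
Otherwise there is an ideal $P\neq J$ such that $J/P$ is prime and
nondegenerate. Let $Z$ be the center of $J/P$ and $K$ its central
closure.

In case (B) every homogeneous element $x\in J_g$ is nilpotent. Indeed,
some power of $x$ lies in $J_e$ if $g$ has finite order, and in a
component outside $\Sigma$ if it does not. Thus $K$ is spanned over
its center by nilpotent elements. This is impossible because the
generic trace is nonzero.

In case (A) let $P=P_1,\ldots,P_r$ be the distinct $G$-translates of
$P$. Since $G$ is finite, none of them contains another. Since $J/P$
is prime, the ideal $I=P_2\cap\cdots\cap P_r$ is not contained in $P$
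(if $r=1$ we take $I=J$). By the simplicity of $K$, some $z\in I$ maps
to a nonzero element of $Z$. Put $\bar J=J/\bigcap_iP_i$. This is a
subdirect product of the algebras $J/P_i$, so its center has no
nonzero nilpotent elements and contains the image $\bar z\neq0$ of
$z$. The coefficients of $\prod_{g\in G}(t-g\bar z)$, other than the
leading one, are central and lie in the nil algebra $\bar J_0$. Hence
they vanish and $\bar z^{\,s}=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{radical}, given Theorem \ref{main}]
(1) The identity $x^k=0$ is essential, so $J$ is \textit{PI}, and
$J=\Mc(J)$ by Lemma \ref{nil}. The same applies to the direct power of
$J$ indexed by the set $J$, which is therefore nil. The nilpotence of
its element $(y)_{y\in J}$ says that $J$ is nil of bounded index.

(2) By Theorem \ref{Zrad} it suffices to show that
$J_0/(J_0\cap\Mc(J))$ is nondegenerate. Let $z\in J_0$ satisfy
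$U_zJ_0\subseteq\Mc(J)$. We must show that $z\in\Mc(J)$.

Let $I$ be the ideal of $J$ generated by $J_0\cap\Mc(J)$. It is
invariant, respectively graded, and is contained in $\Mc(J)$. Let $B$
be the $z$-homotope of $J/I$, that is, the space $J/I$ with the Jordan
product
$$
x\cdot_zy=(x\cdot z)\cdot y+x\cdot(z\cdot y)-(x\cdot y)\cdot z .
$$
As $z\in J_0$, the action or the grading is compatible with this
product. The cube in $B$ of an element $x\in B_0$ is $U_xU_zx=0$. By
part (1), $B=\Mc(B)$.

Now put $\bar J=J/\Mc(J)$. The kernel of $U_z$ on $\bar J$ is an ideal
of the $z$-homotope of $\bar J$. The quotient $\bar J_z$ (Meyberg's
local algebra at $z$) is a homomorphic image of $B$. It is also
nondegenerate: if $U_zU_xU_z\bar J=0$, then $U_{U_zx}\bar J=0$ by the
fundamental formula, and so $U_zx=0$. Hence $\bar J_z=0$. This means
that $U_z\bar J=0$, and so $z\in\Mc(J)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{degree}, given Theorem \ref{main}]
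Let $m=\deg J_0$. Let $K$ be the central closure of a nonzero prime
nondegenerate quotient of $J$, and let $r$ be its degree. We have to
show that $r\leq sm$. We may assume that $m$ is finite and $s\geq2$.
By Lemma \ref{nil} we have $m\geq1$, so we may also assume $r\geq3$.
Then $K$ is finite dimensional over its center.

Let $\Omega$ be the algebraic closure of that center and let $K'$ be
the corresponding scalar extension of $K$. There is a surjection
$\pi:J\otimes_F\Omega\to K'$. Let $H\leq G$ be the stabilizer of
$\ker\pi$. The quotient of $J\otimes_F\Omega$ by the intersection of
the translates of $\ker\pi$ is a direct sum of simple algebras which
are permuted transitively by $G$, and its fixed subalgebra is
isomorphic to $(K')^H$. Thus $(K')^H$ is a homomorphic image of
$J_0\otimes_F\Omega$.

We claim that every simple quotient $T$ of $(K')^H$ has degree at most
$m$. Let $p(t_1,\ldots,t_{m+1},y_1,y_2,\ldots)$ be a multilinear
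polynomial which is alternating in the $t_i$. By the generic minimal
polynomial, the identity
\begin{equation}\label{algebraic}
p(x,x^2,\ldots,x^{m+1},y_1,y_2,\ldots)=0
\end{equation}
holds in all scalar extensions of the prime nondegenerate quotients of
$J_0$. Hence it holds in $(J_0/\Mc(J_0))\otimes_F\Omega$. It holds in
$T$ as well, because the locally nilpotent ideal
$\Mc(J_0)\otimes_F\Omega$ maps to zero in the simple unital algebra
$T$. Suppose $T$ has degree greater than $m$. Then
$x,\ldots,x^{m+1}$ are linearly independent for some $x\in T$. The
multiplication algebra of $T$ is $\End_\Omega T$, so it contains
operators $E_i$ with $E_i(x^j)=\delta_{ij}1$. Then
$$
\sum_{\sigma\in S_{m+1}}\sgn(\sigma)
\langle E_1(x^{\sigma(1)}),\ldots,E_{m+1}(x^{\sigma(m+1)})\rangle
=2^m\cdot 1\neq0 .
$$
The left hand side is a linear combination of expressions of the form
(\ref{algebraic}). This contradiction proves the claim.

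If $K'$ is the Albert algebra, then $r=3$ and only $s=2$ needs
attention. The fixed algebra of an automorphism of order $2$ has a
simple summand of degree $2$ or $3$ (see \cite[Chapter IX]{Ja}). So
$m\geq2$ and we are done.

Otherwise $K'$ is one of the following (see \cite{Ja}):
\begin{enumerate}
\item[(i)] $(\End V)^{+}$ with $\dim V=r$;
\item[(ii)] the algebra $\Sym(\End V,*)$ of symmetric elements for a
symplectic involution, with $\dim V=2r$;
\item[(iii)] $\Sym(\End V,*)$ for an orthogonal involution, with
$\dim V=r$.
\end{enumerate}
In case (i) each automorphism of $K'$ is an automorphism or an
antiautomorphism of $\End V$. In the other two cases it extends
uniquely to an automorphism of $\End V$ commuting with $*$. Let
$H'\leq H$ consist of the elements which act by automorphisms of
$\End V$. Then $V$ is a completely reducible projective representation
of $H'$. Write $V=\bigoplus_jW_j\otimes V_j$, where the $W_j$ are
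distinct irreducibles, and put $w_j=\dim W_j$ and $v_j=\dim V_j$. We
have
$$
\sum_jw_j^2\leq|H'|,\qquad
D:=(\End V)^{H'}=\bigoplus_j\End V_j .
$$

In case (i) with $H'=H$ we have $(K')^H=D^{+}$. The claim gives
$v_j\leq m$, so $r\leq m|H|$. In all the remaining cases
$(K')^H=\Sym(D,*)$ for an involution $*$ of $D$. The claim now gives
$v_j\leq2m$ if $*$ restricts to a symplectic involution of $\End V_j$,
and $v_j\leq m$ otherwise. In particular $\dim V\leq2m|H'|$, which
settles case (i) with $[H:H']=2$, and also case (ii). In case (iii),
if $*$ is symplectic on $\End V_j$, then it is symplectic on
$\End W_j$ too, since it is orthogonal on their tensor product. Thus
$w_j\geq2$ for such $j$. It follows that $w_jv_j\leq mw_j^2$ for all
$j$, and again $r\leq m|H|$.

For equality, let a cyclic group of order $s$ act on
$J=M_{sm}(\mathbb C)^{+}$ by conjugation through $m$ copies of its
regular representation. Then $J_0$ is a direct sum of $s$ copies of
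$M_m(\mathbb C)^{+}$.
\end{proof}

\begin{remark}\label{solvable}
In characteristic zero a Jordan algebra is solvable if and only if it
is nil of bounded index \cite{Z4}. So in that characteristic Theorem
\ref{radical} shows, for gradings as well as for actions, that $J$ is
solvable if $J_0$ is. In positive characteristic it shows that $J$ is
then locally nilpotent and nil of bounded index. We do not decide
whether $J$ must be solvable.
\end{remark}

\begin{remark}
The finiteness of $\Sigma$ and the condition $s\neq0$ in (A) are both
needed in Theorem \ref{main}. For the first, grade the free special
Jordan algebra by degree. For the second we use a well known example
of Bergman and Kharchenko (see \cite{Mo}). Let $F$ have characteristic
$p>2$, let $R=F\langle x,y\rangle$ be the unital free algebra, and let
$J=M_2(R)^{+}$. The conjugations by $1+e_{12}$, $1+xe_{12}$ and
$1+ye_{12}$ generate a group of order $p^3$. Its fixed ring
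$F1+Re_{12}$ is commutative, while $J$ is not \textit{PI}.
\end{remark}

It remains to prove Theorem \ref{main}. We reduce it to the following
statement, in which the specializations are not required to be related
in any way to the action or the grading.

\begin{theorem}\label{special}
There is an integer $n=n(s,d)$ with the following property. If $J_0$
satisfies a multilinear essential identity of degree $d$, then there
is a multilinear essential polynomial $h$ of degree $n$ such that
$$
\varphi(h(y_1,\ldots,y_n))=0
$$
for all $y_1,\ldots,y_n\in J$ and every specialization $\varphi$ of
$J$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}, given Theorem \ref{special}]
Put $l=n+29$. Let $\Lambda=J^l$ and let $B=J^{\Lambda}$ be the algebra
of all functions $\Lambda\to J$. Apply Theorem \ref{special} to $B$,
and let $h$ be the resulting polynomial. It vanishes on every special
quotient of $B$. In $29$ new variables put
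$$
q=\sum_{\sigma\in S_{28}}\sgn(\sigma)
\langle t_0,t_{\sigma(1)},\ldots,t_{\sigma(28)}\rangle .
$$
This polynomial is essential by Remark \ref{leading}, and it vanishes
on every algebra of dimension $27$ over a field. The multilinear
polynomial $p=h\cdot q$ is essential, since $h$ and $q$ have no
variable in common. By Theorem \ref{Zprime} it vanishes on every prime
nondegenerate quotient of $B$. By Theorem \ref{Zrad} all its values in
$B$ are therefore nilpotent.

We now use Amitsur's argument. Evaluating $p$ at the $l$ coordinate
functions $\Lambda\to J$, we find an integer $k$ such that $p^k=0$ is
an identity of $J$. It is essential because $F\langle X\rangle$ is a
domain. Its complete linearization shows that $J$ is \textit{PI}.

Finally, suppose the degree cannot be bounded in terms of $s$ and $d$.
Then there are algebras $J^{(i)}$ over fields $F_i$, $i=1,2,\ldots$,
all of type (A) or all of type (B) and with the same $s$ and $d$, such
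that $J^{(i)}$ has no multilinear essential identity of degree at most
$i$. Take the ultraproducts of the fields, the groups and the algebras
with respect to a nonprincipal ultrafilter. A multilinear polynomial
of given degree has finitely many coefficients. Being essential, and
being an identity, are first order conditions on these coefficients.
Hence the ultraproduct satisfies the hypothesis of the theorem, and so
has a multilinear essential identity of some degree $c$. But then
$J^{(i)}$ has one of degree $c$ for infinitely many $i$, a
contradiction.
\end{proof}

The integer $n(s,d)$ can be computed from the proof below, so the
bound in Theorem \ref{main} is effective when $J$ is special. For
general $J$ we obtain no explicit bound.

\section{Proof of Theorem \ref{special}}\label{proof}

In case (A) the argument rests on the following theorem of Bergman and
Isaacs.

\begin{theorem}[\cite{BI}]\label{BergmanIsaacs}
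For all $s$ and $d$ there is an integer $N$ with the following
property. If a group $G$ of order $s$ acts on an associative ring $R$
without additive $s$-torsion, and $(R^G)^d=0$, then $R^N=0$.
\end{theorem}

We also need a fact about words. Here a word is a sequence of distinct
positive integers.

\begin{definition}
A nonempty word is \textit{regular} if its first letter is its largest
letter. A word is \textit{$N$-decomposable} if it has the form
$a\,u_1u_2\cdots u_N\,b$, where $a$ and $b$ may be empty and
$u_1,\ldots,u_N$ are regular words whose first letters decrease. We
denote by $a_N(n)$ the number of permutations of $1,\ldots,n$ which
are not $N$-decomposable.
\end{definition}

The next lemma is known from the theory of Lie identities (see
\cite{Ra}, \cite{Pe}, \cite{BZ1}). We include a short proof.

\begin{lemma}\label{words}
The series $\sum_na_N(n)z^n/n!$ converges for all $z\in\mathbb C$.
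\end{lemma}

\begin{proof}
Cutting a word in front of each of its left-to-right maxima expresses
it as a product of regular words with increasing first letters, and
this is the only such expression. Call these regular words its
factors. A regular word thus has the form $u=xv_1\cdots v_k$, where
$x$ is its first letter and $v_1,\ldots,v_k$ are the factors of the
rest. Define the height of $u$ to be $1$ if $k=0$, and otherwise to be
one more than the largest height of the $v_i$.

A regular word of height $j$ begins with a product of $j$ regular
words whose first letters decrease. This is clear for $j=1$. For
$j>1$, choose $v_i$ of height $j-1$, take $xv_1\cdots v_{i-1}$ as the
first word, and apply induction to $v_i$. Consequently, if a word is
not $N$-decomposable, all its factors have height less than $N$.

Let $\rho_j(z)$ be the exponential generating function of the regular
permutations of height at most $j$, so that $\rho_0=0$. A word is
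determined by the set of its factors. Hence the permutations all of
whose factors have height at most $j$ have generating function
$\exp\rho_j$. Deleting the first letter of a regular word gives
$$
\rho_{j+1}(z)=\int_0^z\exp\rho_j(t)\,dt .
$$
By induction all the $\rho_j$ are entire functions. The series in the
lemma is dominated coefficientwise by $\exp\rho_{N-1}$.
\end{proof}

We can now prove Theorem \ref{special}. Let $f(x_1,\ldots,x_d)$ be the
given identity of $J_0$. After renaming the variables and multiplying
by a scalar, we may assume that
$$
\bar f=x_1x_2\cdots x_d+\sum_{\sigma\neq1}\gamma_\sigma\,
x_{\sigma(1)}\cdots x_{\sigma(d)} .
$$

In case (A) put $\Sigma=G$, let $N$ be the integer of Theorem
\ref{BergmanIsaacs}, and write $y^g=g(y)$ for $y\in J$. In case (B)
put $N=sd$ and let $y^g$ be the component of $y$ in $J_g$.

Let $\mathcal F$ be the free associative algebra without unit on the
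symbols $x_i^g$, where $i\geq1$ and $g\in\Sigma$. We call $i$ the
\textit{index} of the symbol $x_i^g$. By an \textit{evaluation} we
mean a homomorphism of the form
$$
\mathcal F\longrightarrow A,\qquad x_i^g\longmapsto\varphi(y_i^g),
$$
where $\varphi:J\to A^{+}$ is a specialization and
$y_1,y_2,\ldots\in J$. Let $P_n\subseteq\mathcal F$ be the span of the
monomials whose word of indices is a permutation of $1,\ldots,n$. Let
$I_n\subseteq P_n$ be the subspace killed by all evaluations.

We bound $\dim P_n/I_n$ in three steps. The first two give the
reordering rule, by the arguments used for associative and Lie
algebras in \cite{BGR}, \cite{BZ1} and \cite{Li}.

\medskip
\underline{Step 1} (reordering in case (B))

\textit{For all $g_1,\ldots,g_N\in G$ there are scalars $\beta_\sigma$
such that}
\begin{equation}\label{ruleB}
\varphi(y_1)\cdots\varphi(y_N)=\sum_{1\neq\sigma\in S_N}\beta_\sigma\,
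\varphi(y_{\sigma(1)})\cdots\varphi(y_{\sigma(N)})
\end{equation}
\textit{for all $y_i\in J_{g_i}$ and all specializations $\varphi$.}

Consider the products $p_k=g_1\cdots g_k$, $0\leq k\leq N$. If some
$p_k$ lies outside $\Sigma$, then $\langle y_1,\ldots,y_k\rangle=0$,
and hence $\langle y_1,\ldots,y_N\rangle=0$. Applying $\varphi$ and
using Remark \ref{leading} we obtain (\ref{ruleB}).

Otherwise these $sd+1$ products take at most $s$ values, so
$p_{k_0}=\cdots=p_{k_d}$ for some $k_0<\cdots<k_d$. The elements
$$
z_j=\langle y_{k_{j-1}+1},\ldots,y_{k_j}\rangle,\qquad j=1,\ldots,d,
$$
lie in $J_e$, and therefore
$\bar f(\varphi(z_1),\ldots,\varphi(z_d))=0$. Multiply this relation
by $\varphi(y_1)\cdots\varphi(y_{k_0})$ on the left and by
$\varphi(y_{k_d+1})\cdots\varphi(y_N)$ on the right, and expand. The
product in the natural order has coefficient $1$, so we obtain
(\ref{ruleB}) again.

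\medskip
\underline{Step 2} (reordering in case (A))

\textit{There are scalars $\beta_{\sigma,\mathbf g}$, where
$\mathbf g=(g_1,\ldots,g_N)\in G^N$, such that}
\begin{equation}\label{ruleA}
\varphi(y_1)\cdots\varphi(y_N)=\sum_{1\neq\sigma\in S_N}\ \sum_{\mathbf g}
\beta_{\sigma,\mathbf g}\,
\varphi(y_{\sigma(1)}^{g_1})\cdots\varphi(y_{\sigma(N)}^{g_N})
\end{equation}
\textit{for all $y_i\in J$ and all specializations $\varphi$.}

Let $G$ act on $\mathcal F$ by $g(x_i^{g'})=x_i^{gg'}$, and let
$\mathcal S$ be the subalgebra of $\mathcal F^{+}$ generated by the
symbols. Let $\mathcal I$ be the ideal of $\mathcal F$ generated by
all $\bar f(z_1,\ldots,z_d)$ with $z_j\in\mathcal S^G$. It is
$G$-invariant. It is also multihomogeneous with respect to the
indices, because $\mathcal S^G$ is multihomogeneous and $f$ is
multilinear.

Every evaluation kills $\mathcal I$. Indeed, write an element
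$z\in\mathcal S^G$ as $\bar w$, where $w$ is a nonassociative
polynomial in the symbols. Replacing $w$ by its average over $G$, we
may assume that $w$ is invariant. The substitution
$x_i^g\mapsto y_i^g$ then sends $w$ into $J^G$, so the evaluation
sends $z$ into $\varphi(J^G)$. This algebra satisfies $f$.

Call a monomial \textit{consecutive} if its word of indices is
$i,i+1,\ldots,j$ for some $i\leq j$. The monomials which are not
consecutive span a $G$-invariant ideal $\mathcal Z$, and
$$
C=\mathcal F/\mathcal Z=\bigoplus_{i\leq j}C_{ij},
$$
where $C_{ij}$ is spanned by the monomials with indices $i,\ldots,j$.
In $C$ we have
$$
\langle x_i^{g_i},\ldots,x_j^{g_j}\rangle=x_i^{g_i}\cdots x_j^{g_j},
$$
since no other rearrangement is consecutive. Thus $\mathcal S$ maps
onto $C$, and by averaging $\mathcal S^G$ maps onto
$C^G=\bigoplus C_{ij}^G$.

Let $c_k\in C_{i_kj_k}^G$ for $k=1,\ldots,d$, and suppose
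$c_1\cdots c_d\neq0$. Then $i_{k+1}=j_k+1$ for all $k<d$, so the
product of the $c_k$ in any other order is zero. Hence
$c_1\cdots c_d=\bar f(c_1,\ldots,c_d)$, which lies in the image of
$\mathcal I$. This shows that the algebra
$R=\mathcal F/(\mathcal I+\mathcal Z)$ satisfies $(R^G)^d=0$. By
Theorem \ref{BergmanIsaacs},
$$
x_1^ex_2^e\cdots x_N^e\in\mathcal I+\mathcal Z .
$$
Taking components in $P_N$, we see that this monomial is congruent
modulo $\mathcal I$ to an element of $P_N\cap\mathcal Z$. Applying an
evaluation we obtain (\ref{ruleA}).

\medskip
\underline{Step 3} (a spanning set)

\textit{In both cases, $P_n/I_n$ is spanned by the monomials whose
word of indices is not $N$-decomposable.}

Let $w\in P_n$ be a monomial whose word of indices is
$N$-decomposable, and let $w=a\,u_1\cdots u_N\,b$ be the corresponding
factorization of $w$. It suffices to show that $w$ is congruent modulo
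$I_n$ to a combination of monomials with lexicographically smaller
words of indices. We call such monomials smaller.

For a monomial $u=x_{i_1}^{g_1}\cdots x_{i_k}^{g_k}$ let
$[u]\in\mathcal F$ be the expansion of
$\langle x_{i_1}^{g_1},\ldots,x_{i_k}^{g_k}\rangle$. An evaluation
sends $[u]$ to $\varphi(Y_u)$, where
$$
Y_u=\langle y_{i_1}^{g_1},\ldots,y_{i_k}^{g_k}\rangle\in J .
$$
In case (B) the element $Y_u$ lies in $J_{g_1\cdots g_k}$, a component
which does not depend on the evaluation. In case (A) we have
$g(Y_u)=Y_{g(u)}$, and $g(u)$ has the same indices as $u$. We may
therefore apply (\ref{ruleB}) or (\ref{ruleA}) to
$Y_{u_1},\ldots,Y_{u_N}$, with scalars which are independent of the
evaluation. It follows that $a[u_1]\cdots[u_N]b$ is congruent modulo
$I_n$ to a linear combination of elements
\begin{equation}\label{permuted}
a\,[u'_{\sigma(1)}]\cdots[u'_{\sigma(N)}]\,b,\qquad\sigma\neq1,
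\end{equation}
where each $u'_j$ is a monomial with the same word of indices as
$u_j$.

Since these words of indices are regular, Remark \ref{leading} shows
that $[u_j]$ is $u_j$ plus smaller monomials, and likewise for
$[u'_j]$. Hence $a[u_1]\cdots[u_N]b$ is $w$ plus smaller monomials.

Now take a monomial in the expansion of (\ref{permuted}), and let $k$
be least with $\sigma(k)\neq k$, so that $\sigma(k)>k$. The word of
indices of its initial segment of length $|au_1\cdots u_{k-1}|$ is not
greater than that of $au_1\cdots u_{k-1}$. Its next index occurs in
$u_{\sigma(k)}$, and so is less than the first index of $u_k$. Thus
this monomial is smaller than $w$, and Step 3 is complete.

\medskip
We are ready to finish the proof. By Step 3,
$$
\dim P_n/I_n\leq s^na_N(n).
$$
By Lemma \ref{words} the sequence $(2s)^na_N(n)/n!$ is bounded. Hence
there is an integer $n$, depending only on $s$ and $d$, such that
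$$
s^na_N(n)<(n-1)! .
$$
Put $\xi_i=x_i^e$ in case (A) and $\xi_i=\sum_{g\in\Sigma}x_i^g$ in
case (B). In both cases an evaluation sends $\xi_i$ to $\varphi(y_i)$.
The $(n-1)!$ elements
$\langle\xi_n,\xi_{\sigma(1)},\ldots,\xi_{\sigma(n-1)}\rangle$ of
$P_n$ are linearly dependent modulo $I_n$. So there are scalars
$\alpha_\sigma$, not all zero, such that the polynomial
$$
h=\sum_{\sigma\in S_{n-1}}\alpha_\sigma
\langle x_n,x_{\sigma(1)},\ldots,x_{\sigma(n-1)}\rangle
$$
satisfies $\varphi(h(y_1,\ldots,y_n))=0$ for all $y_i\in J$ and all
specializations $\varphi$. By Remark \ref{leading} the polynomial $h$
is essential. This proves Theorem \ref{special}, and with it Theorems
\ref{main}, \ref{degree} and \ref{radical}. \qed

\begin{thebibliography}{BGR}

\bibitem[BGR]{BGR} Yu.~Bahturin, A.~Giambruno and D.~M.~Riley,
\textit{Group-graded algebras with polynomial identity}, Israel J.
Math. \textbf{104} (1998), 145--155.

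\bibitem[BZ1]{BZ1} Yu.~A.~Bahturin and M.~V.~Zaicev,
\textit{Identities of graded algebras}, J. Algebra \textbf{205}
(1998), 1--12.

\bibitem[BZ2]{BZ2} Yu.~A.~Bahturin and M.~V.~Zaicev,
\textit{Identities of special Jordan algebras with finite grading},
Vestnik Moskov. Univ. Ser. I Mat. Mekh. (1998), no.~2.

\bibitem[BC]{BC} J.~Bergen and M.~Cohen, \textit{Actions of
commutative Hopf algebras}, Bull. London Math. Soc. \textbf{18}
(1986), 159--164.

\bibitem[BI]{BI} G.~M.~Bergman and I.~M.~Isaacs, \textit{Rings with
fixed-point-free group actions}, Proc. London Math. Soc. (3)
\textbf{27} (1973), 69--87.

\bibitem[CR]{CR} M.~Cohen and L.~H.~Rowen, \textit{Group graded
rings}, Comm. Algebra \textbf{11} (1983), 1253--1270.

\bibitem[Ja]{Ja} N.~Jacobson, \textit{Structure and Representations of
Jordan Algebras}, Amer. Math. Soc. Colloq. Publ. \textbf{39},
Providence, RI, 1968.

\bibitem[Kh]{Kh} V.~K.~Kharchenko, \textit{Galois extensions and
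quotient rings}, Algebra i Logika \textbf{13} (1974), 460--484.

\bibitem[Li]{Li} V.~Linchenko, \textit{Identities of Lie algebras with
actions of Hopf algebras}, Comm. Algebra \textbf{25} (1997),
3179--3187.

\bibitem[MM]{MM} W.~S.~Martindale III and S.~Montgomery, \textit{Fixed
elements of Jordan automorphisms of associative rings}, Pacific J.
Math. \textbf{72} (1977), 181--196.

\bibitem[Mc]{Mc} K.~McCrimmon, \textit{A Taste of Jordan Algebras},
Springer, New York, 2004.

\bibitem[Mo]{Mo} S.~Montgomery, \textit{Fixed Rings of Finite
Automorphism Groups of Associative Rings}, Lecture Notes in Math.
\textbf{818}, Springer, Berlin, 1980.

\bibitem[Pe]{Pe} V.~M.~Petrogradsky, \textit{Growth of polynilpotent
varieties of Lie algebras and rapidly growing entire functions}, Mat.
Sb. \textbf{188} (1997), no.~6, 119--138.

\bibitem[Ra]{Ra} Yu.~P.~Razmyslov, \textit{Identities of Algebras and
Their Representations}, Transl. Math. Monogr. \textbf{138}, Amer.
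Math. Soc., Providence, RI, 1994.

\bibitem[Se]{Se} A.~P.~Semenov, \textit{Subrings of invariants of a
finite group of automorphisms of a Jordan ring}, Sibirsk. Mat. Zh.
\textbf{32} (1991), no.~1.

\bibitem[Z1]{Z1} E.~I.~Zelmanov, \textit{Absolute zero divisors and
algebraic Jordan algebras}, Sibirsk. Mat. Zh. \textbf{23} (1982),
no.~6, 100--116.

\bibitem[Z2]{Z2} E.~I.~Zelmanov, \textit{Prime Jordan algebras II},
Sibirsk. Mat. Zh. \textbf{24} (1983), no.~1, 89--104.

\bibitem[Z3]{Z3} E.~I.~Zelmanov, \textit{A characterization of the
McCrimmon radical}, Sibirsk. Mat. Zh. \textbf{25} (1984), no.~5,
190--192.

\bibitem[Z4]{Z4} E.~I.~Zelmanov, \textit{On the solvability of Jordan
nil-algebras}, Siberian Adv. Math. \textbf{1} (1991), 185--203.

\end{thebibliography}

\end{document}
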